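# Conditional stability of viscous shocks without localization: the stable manifold in $H^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a Lax or undercompressive viscous shock of arbitrary amplitude for a general symmetrizable hyperbolic–parabolic system. We assume that it has $p\ge0$ unstable eigenvalues and no neutral mode other than translation. The data whose solutions stay $H^2$-close to the translates of the shock are shown to form a $C^1$ manifold of codimension $p$. Every solution on this manifold converges in $H^2$ to the set of translates. No $L^1$, weighted or zero-mass condition is imposed on the perturbation. Gas dynamics in Eulerian coordinates is included. For $p=0$, the theorem says that spectral stability implies asymptotic orbital stability in $H^2$.

## 1. Introduction

### Previous results

Zumbrun [Z2], extending his work on parabolic systems [Z1], constructed a Lipschitz center stable manifold in $H^1\times H^2$ for unstable viscous shocks. For Lax shocks he proved that solutions on it converge, at sharp rates, if the perturbation is small in $L^1\cap H^3$. His construction requires the hyperbolic equations to be linear, which holds for gas dynamics in Lagrangian but not in Eulerian coordinates. He left general symmetric hyperbolic–parabolic systems as an open problem. The recent theorem of Shatah and Zeng [SZ] for quasilinear equations constructs manifolds of exponentially decaying solutions. It does not give this manifold, since here the essential spectrum touches the imaginary axis.

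For stable shocks of systems there are two kinds of results.

* **Arbitrary amplitude, localized data.** Under the Evans function condition, Mascia and Zumbrun [MZ1, MZ2] proved stability of Lax shocks for perturbations small in $L^1\cap H^3$. Yang and Zumbrun [YZ] treated undercompressive shocks in $L^1\cap H^4$.
* **Small amplitude, Sobolev data.** The method of $a$-contraction gives $L^\infty$ convergence for $H^1$ perturbations of weak shocks. See Kang, Vasseur and Wang [KVW] for barotropic Navier–Stokes, and Kwon, Meng and Vasseur [KMV] for extremal shocks of systems with an entropy and nondegenerate viscosity.

We treat arbitrary amplitude and Sobolev data together, for stable and unstable shocks.

### Hypotheses

In the frame of the shock, consider
$$
W_t=\mathcal F(W):=-A(W)W_x+B(W)W_{xx}+G(W)[W_x,W_x],\qquad x\in\mathbb R, \tag{1.1}
$$
where $W=(W^I,W^{II})\in\mathbb R^{n_1}\times\mathbb R^{n_2}$, $n_1\ge0$, and $G(W)$ is symmetric and bilinear. Let $\bar W$ be a stationary solution with limits $W_-\ne W_+$, approached exponentially. We fix $\theta>0$ so that
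$$
|\partial_x^j(\bar W-W_\pm)|\le C\rho^3\quad(\pm x\ge0,\ 0\le j\le3),\qquad \rho(x):=e^{-\theta|x|}.
$$
Near the closure of the range of $\bar W$, the coefficients are $C^3$ and satisfy the following conditions. A subscript $\pm$ denotes evaluation at $W_\pm$.

* **(A1)** $B=\operatorname{diag}(0,b)$ and $G^I=0$.
* **(A2)** There is a $C^3$ symmetric positive definite matrix $S(W)=\operatorname{diag}(S_1,S_2)$ such that $S_2b\,\xi\cdot\xi>0$ for $\xi\neq0$, and $S_1A_{11}$ is symmetric and definite (of either sign).
* **(A3)** $S_\pm A_\pm$ is symmetric. The eigenvalues $a_i^\pm$ of $A_\pm$ are simple and nonzero, and no eigenvector $r_i^\pm$ lies in $\ker B_\pm$.

This is the usual normal form of symmetric hyperbolic–parabolic systems [K, MZ2]. It contains the class of [Z2]. Conservation form is not required.

Write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mathbb R)$. Put
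$$
X=H^1\times H^2,\qquad \|Y\|_X^2=\|Y\|_{H^1}^2+\|Y^{II}_{xx}\|^2 .
$$
Let $L=d\mathcal F(\bar W)$ act on $L^2$ with domain $X$. Then $L\bar W'=0$. Call a function $v$ *outgoing* if $v_x\in H^1$ and the limits $v(\pm\infty)$ exist and lie in $\operatorname{span}\{r_i^\pm:\pm a_i^\pm>0\}$. We assume:

* **(D1)** $L$ has no eigenvalue in $i\mathbb R\setminus\{0\}$.
* **(D2)** Every outgoing $v$ with $Lv\in\mathbb C\bar W'$ is a multiple of $\bar W'$.

Section 9 shows that (D2) follows from the transversality and Liu–Majda conditions of [Z2]. It also holds whenever the Evans function has a simple zero at the origin, which is the standard condition for Lax and undercompressive shocks.

### The result

Let $d(W)=\inf_a\|W-\bar W(\cdot-a)\|_{H^2}$.

**Theorem 1.** *Assume (A1)–(A3), (D1) and (D2). Then the spectrum of $L$ in $\operatorname{Re}\lambda>0$ consists of eigenvalues of finite total multiplicity $p$. Let $\Pi_u$ be the corresponding spectral projection and $\Pi_{cs}=I-\Pi_u$.*

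*There are $\varepsilon,\delta,C>0$ and a translation-invariant $C^1$ submanifold $\mathcal M\ni\bar W$, of codimension $p$ in $\mathcal U=\{W\in\bar W+H^2:d(W)<\varepsilon\}$, with the following properties.*

*(a) If $W_0\in\mathcal M$, the solution is global and $d(W(t))<\delta$ for all $t\geq 0$. There is $\alpha\in C^1[0,\infty)$ such that $V(t)=W(\cdot+\alpha(t),t)-\bar W$ satisfies*
$$
\sup_{t\ge0}\|V\|_{H^2}^2+\int_0^\infty\big(\|V_x\|_X^2+\|\rho V\|^2+|\dot\alpha|^2\big)\,dt\le C\,d(W_0)^2,
$$
$$
\|V(t)\|_{H^2}+|\dot\alpha(t)|\to0\qquad(t\to\infty).
$$

*(b) If $W_0\in\mathcal U\setminus\mathcal M$, then $d(W(t))=\delta$ at some finite time.*

*(c) For $W\in\mathcal M$ near $\bar W$, $\ \|\Pi_u(W-\bar W)\|_{H^2}\le C\|\Pi_{cs}(W-\bar W)\|_{H^2}^2$.*

By (a) and (b), $\mathcal M$ is uniquely determined and locally forward invariant. The theorem is new in the following respects.

1. **The $L^1$ hypothesis is removed.** The whole center stable manifold in $H^2$ is a stable manifold, and convergence holds in the norm of the data. To my knowledge this is new for large-amplitude shocks of systems even when $p=0$, where $\mathcal M=\mathcal U$.
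2. **The structural restriction of [Z2] is removed.** This answers the question posed there as regards existence of the manifold and conditional stability. Undercompressive shocks are included.
3. **The regularity is improved.** Stability requires $H^2$ instead of $H^3$ or $H^4$, and the manifold is $C^1$.

For $H^2$ data there is no uniform decay rate, and $\alpha$ can be unbounded (Section 9). We do not prove rates for localized data. In the setting of [Z2], $\mathcal M$ lies locally in the manifold constructed there, so the rates of [Z2] apply to the small $L^1\cap H^3$ data on it. Our constants depend on the profile.

### Method

For $L^2$ data, the term $VV_x$ cannot be treated as a perturbation in Duhamel's formula, so we use energy estimates. Away from the shock, the self-interaction of each characteristic family is a total derivative. Interactions between different families are controlled by a quartic functional of Glimm–Bony type. Related functionals appear in [BB], and a quartic one was recently used for rarefaction waves in [HHLX].

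We then show that incoming waves carry almost no energy beyond that of the data. This serves as a radiation condition in a compactness argument modelled on the limiting absorption principle [A]. The outcome is Proposition 8, from which the theorem follows. The high-frequency estimate of Section 3 combines Goodman's weights with Kawashima's compensating matrix, following [MZ2]. No Green function bounds are used.

## 2. Preliminaries

Constants never depend on the length of the time interval. Normalize $r_i^\pm$ to be orthonormal for $S_\pm$, and let $l_i^\pm=S_\pm r_i^\pm$ be the dual basis.

We use the standard local existence theorem for a symmetric hyperbolic system coupled to a strongly parabolic one [K, Se]. The background profile contributes only lower-order terms.

> If $\|W_0-\bar W\|_{H^2}$ is small, (1.1) has a unique solution on $[0,1]$ with $W-\bar W\in C([0,1];H^2)$ and $(W-\bar W)^{II}\in L^2(0,1;H^3)$. These norms are at most $C\|W_0-\bar W\|_{H^2}$.

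Fix a real $\psi\in C_c^\infty$ with $\langle\psi,\bar W'\rangle=1$, and set $P=I-\bar W'\langle\psi,\cdot\rangle$. When $d(W)$ is small, the implicit function theorem gives a shift $a(W)$ such that
$$
V(W):=W(\cdot+a(W))-\bar W,\qquad\langle\psi,V(W)\rangle=0,\qquad\|V(W)\|_{H^2}\le Cd(W).
$$
It is unique among shifts making $V$ small. It is smooth in $W$ for the $L^2$ topology, since the shift can be put on $\psi$.

Along a solution take $\alpha(t)=a(W(t))$. From now on $W=\bar W+V$ denotes the shifted solution. Then $\dot\alpha=\beta$ and
$$
V_t=\mathcal R(V):=\mathcal F(W)+\beta W_x,\qquad \beta=\beta(V):=-\frac{\langle\psi,\mathcal F(W)\rangle}{\langle\psi,W_x\rangle},\qquad\langle\psi,V\rangle=0. \tag{2.1}
$$
"Solution" will mean a small solution of (2.1) with the regularity above. With bars denoting evaluation at $\bar W$, (2.1) reads
$$
\begin{aligned}
&V_t+(A(W)-\beta)V_x-B(W)V_{xx}=f_0,\\
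&f_0=-(A(W)-\bar A)\bar W'+(B(W)-\bar B)\bar W''+G(W)[W_x,W_x]-\bar G[\bar W',\bar W']+\beta\bar W'.
\end{aligned}\tag{2.2}
$$
It can also be written $V_t=PLV+N(V)$, where $N(V)=P(\mathcal F(W)-LV+\beta V_x)$.

Taylor's formula and Sobolev embedding give the following bounds. For the first, integrate by parts once against $\psi$.
$$
\begin{aligned}
|\beta|&\le C(\|V_x\|+\|\rho V\|),&\|V_t\|&\le C(\|V_x\|_{H^1}+\|\rho V\|),\\
\|V_t\|_\infty&\le C(\|V_x\|_X+\|\rho V\|),\quad&\|N(V)\|&\le C\|V\|_{H^2}(\|V_x\|_{H^1}+\|\rho V\|).
\end{aligned}\tag{2.3}
$$
We have $d\mathcal R(0)=PL$, $|d\beta(0)Y|\le C\|Y\|$, and
$$
d\mathcal F(W)Y=-AY_x+BY_{xx}+2G[W_x,Y_x]-(dA\,Y)W_x+(dB\,Y)W_{xx}+(dG\,Y)[W_x,W_x].
$$
By (A1), second derivatives occur only in the components $II$. Hence, for $V,\tilde V$ small in $H^2$,
$$
\|(d\mathcal R(V)-d\mathcal R(\tilde V))Y\|+|(d\beta(V)-d\beta(\tilde V))Y|\le C\big(\|V-\tilde V\|_X+\|V_x-\tilde V_x\|_\infty\big)\|Y\|_X. \tag{2.4}
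$$
Finally, define
$$
E_0=\|V(0)\|_{H^2},\qquad\Lambda(T)^2=\int_0^T\|\rho V\|^2dt,\qquad E(T)^2=\sup_{[0,T]}\|V\|_{H^2}^2+\int_0^T\|V_x\|_X^2dt+\Lambda(T)^2.
$$

## 3. Damping of derivatives

**Lemma 2.** *For each $K$ there are $\delta_1,C>0$ with the following property. Let $V$ be a solution with $E(T)\le\delta_1$. Let $Y\in L^2(0,T;X)\cap H^1(0,T;L^2)$, with $Y(0)\in H^1$, satisfy*
$$
Y_t+(A(W)-\beta)Y_x-B(W)Y_{xx}=f,\qquad |f|+|f^I_x|\le K\rho|Y_x|+g .
$$
*Then for every $\gamma\ge0$,*
$$
\sup_{[0,T]}e^{-2\gamma t}\|Y\|_{H^1}^2+\int_0^Te^{-2\gamma t}\|Y\|_X^2\le C\|Y(0)\|_{H^1}^2+C\int_0^Te^{-2\gamma t}\big(\|Y\|^2+\|g\|^2\big). \tag{3.1}
$$

*Proof.* Put $Z=Y_x$, $m(t)=\|V_t\|_\infty$ and $\mathcal O=(\|Y\|+\|Z^{II}\|+\|g\|)\|Y\|_X$. The coefficients are Lipschitz in $x$, with time derivatives in $L^2_tL^\infty_x$. So mollification and Friedrichs' lemma justify the energy identities below.

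Let $\varsigma=\pm1$ be the sign of $S_1A_{11}$, and let $\omega=\exp(-\varsigma M\int_0^x\rho)$. This weight is bounded above and below. Differentiate the equation and pair it with $\omega S(W)Z$. With $c,C$ independent of $M$, the contributions to $\frac12\frac d{dt}\int\omega SZ\cdot Z$ are as follows.

* The $A_{11}$ term equals
$$
\tfrac12\int\partial_x\big(\omega S_1(A_{11}-\beta)\big)Z^I\cdot Z^I-\int\omega S_1Z^I\cdot(\partial_xA_{11})Z^I\le\int\omega\big(-cM\rho+C(\rho+\delta_1)\big)|Z^I|^2 .
$$
* After one integration by parts, the $A_{12}$ and $A_{21}$ terms are at most
$$
-\int\omega Z^I\cdot\big(S_1A_{12}-(S_2A_{21})^T\big)Z^{II}_x+C_M\mathcal O.
$$
The matrix here is $O(\rho+\delta_1)$ by (A3).
* The $A_{22}$ and viscous terms are at most $-c\int\omega|Z_x^{II}|^2+C_M\mathcal O$.
* The source gives
$$
\int\omega S_1Z^I\cdot f_x^I-\int(\omega S_2Z^{II})_x\cdot f^{II}\le C\int\omega\rho|Z^I|(|Z^I|+|Z_x^{II}|)+C_M\mathcal O .
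$$
* The time derivative of $S$ gives at most $C_Mm\|Z\|^2$.

Apply Young's inequality and fix $M$ large. With new constants,
$$
\frac d{dt}\int\omega SZ\cdot Z+c\int\big(\rho|Z^I|^2+|Z^{II}_x|^2\big)\le C(\delta_1+m)\|Z\|^2+C\mathcal O. \tag{3.2}
$$

At each end state put $\pi_{ij}=r_i^{II}\cdot r_j^{II}$, so that $\pi_{ii}>0$ by (A3). The skew matrix $\mathsf K_\pm=\sum_{i\ne j}\frac{2\pi_{ij}}{a_i-a_j}l_il_j^T$ satisfies
$$
\mathsf K_\pm A_\pm\xi\cdot\xi=\sum_i\pi_{ii}(l_i\cdot\xi)^2-|\xi^{II}|^2 .
$$
Let $\mathsf K(x)$ be smooth, skew, and equal to $\mathsf K_\pm$ for $\pm x\ge1$. Substituting the equation for $Y_t$ gives
$$
-\frac d{dt}\int\mathsf KZ\cdot Y=\int\big(2\mathsf KY_t\cdot Z+\mathsf K'Y_t\cdot Y\big)\le-c\|Z\|^2+C\int\big((\rho+\delta_1)|Z^I|^2+|Z_x^{II}|^2\big)+C\mathcal O. \tag{3.3}
$$
Also $\frac d{dt}\|Y\|^2\le C\mathcal O$.

For small $\kappa>0$, the form $\mathcal H=\int(\omega SZ\cdot Z-\kappa\mathsf KZ\cdot Y+|Y|^2)$ is equivalent to $\|Y\|_{H^1}^2$. Combine (3.2) and (3.3), choosing first $\kappa$ and then $\delta_1$ small. Since $\|Z^{II}\|^2\le\|Y\|\|Y\|_X$, Young's inequality gives
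$$
\mathcal H'+c\|Y\|_X^2\le Cm^2\mathcal H+C(\|Y\|^2+\|g\|^2).
$$
By (2.3), $\int_0^Tm^2\le C\delta_1^2$. Multiply by $\exp(-2\gamma t-C\int_0^tm^2)$ and integrate. ∎

A *variation* is either a difference $Y=V-\tilde V$ of two solutions, or a solution of $Y_t=d\mathcal R(V)Y$ with $\langle\psi,Y\rangle=0$ and the regularity in Lemma 2. In the second case we set $\tilde V=V$. Tildes denote quantities belonging to $\tilde V$.

**Corollary 3.** *If $E(T)$ and $\tilde E(T)$ are small, every variation satisfies (3.1) with $g=0$. Moreover, for $0\le s\le T$,*
$$
\sup_{[s,T]}\|V_x\|_{H^1}^2+\int_s^T\|V_x\|_X^2\le C\|V_x(s)\|_{H^1}^2+C\int_s^T\big(\|V_x\|^2+\|\rho V\|^2\big). \tag{3.4}
$$

*Proof.* Let $\kappa=E(T)+\tilde E(T)$. For $Y=V-\tilde V$ the source is
$$
f=-(A(W)-A(\tilde W))\tilde W_x+(B(W)-B(\tilde W))\tilde W_{xx}+G(W)[W_x,W_x]-G(\tilde W)[\tilde W_x,\tilde W_x]+(\beta-\tilde\beta)\tilde W_x .
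$$
Only the first and last terms contribute to $f^I$. Thus
$$
|f|+|f_x^I|\le C(\rho+\kappa)|Y_x|+C(|Y|+|\beta-\tilde\beta|)(|\tilde W_x|+|\tilde W_{xx}|).
$$
By (2.4), $|\beta-\tilde\beta|\le C\|Y\|+C\kappa\|Y\|_X$. So Lemma 2 applies with $\|g\|\le C\|Y\|+C\kappa\|Y\|_X$, and the last term is absorbed. The linearized equation is treated in the same way, with derivatives in place of differences.

For $Y=V_x$, differentiating (2.2) gives $f=-A(W)_xY+B(W)_xY_x+\partial_xf_0$. By (A1),
$$
|f|+|f^I_x|\le C(\rho+\kappa)|Y_x|+C|Y|+C\rho(|V|+|\beta|).
$$
Lemma 2 and (2.3) give (3.4). ∎

## 4. Estimates away from the shock

In this section $E=E(T)$ is small, and $\|\cdot\|_T$ is the space-time $L^2$ norm over $0<t<T$. We work on $x>0$ and omit the superscript $+$. The case $x<0$ is symmetric. Put
$$
v_i=l_i\cdot V,\qquad b_{ij}=l_i\cdot B_+r_j,\qquad \mathbf n=V_t+A_+V_x-B_+V_{xx},\qquad n_i=l_i\cdot\mathbf n .
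$$
By (A2) and (A3), $b_{ii}=S_+B_+r_i\cdot r_i>0$. Set
$$
D=|V|+|V_x|+|V_{xx}|+|\beta|,\qquad\Theta=\sum_{j\ne k}|v_jv_k|,\qquad Q=|V_x|\big(|V||V_x|+|V|^3+\Theta\big)+\rho^3D^2 .
$$
By (2.3), $\|\rho D\|_T\le CE$. Expanding (2.2) about $W_+$ gives, with constants $q_{ijk}$,
$$
n_i=\sum_{j,k}q_{ijk}v_j\partial_xv_k+\beta\partial_xv_i+\partial_xh_i+O\big(|V|^2|V_x|+|V_x|^2+\rho^3D\big), \tag{4.1}
$$
where $h_i=l_i\cdot(B(W_++V)-B_+)V_x=O(|V||V_x|)$.

**Lemma 4.** *Let $\eta\in C^2(\mathbb R)$ satisfy $\eta(0)=\eta'(0)=0$ and $|\eta''|\le1$. With $C$ independent of $\eta$,*
$$
\eta'(v_i)n_i=\partial_xJ_i+\sigma_i,\qquad|J_i|\le CE|v_i|(|v_i|+|V_x|),\qquad|\sigma_i|\le CQ. \tag{4.2}
$$
*Consequently*
$$
\partial_t\eta(v_i)+\partial_x\phi_i=s_i,\qquad|\phi_i-a_i\eta(v_i)|\le C|v_i|(E|v_i|+|V_x|),\qquad|s_i|\le C(|V_x|^2+Q). \tag{4.3}
$$

*Proof.* Consider $\eta'(v_i)v_j\partial_xv_k$. If $j\ne i$, it is $O(\Theta|V_x|)$. If $j=k=i$, it equals $\partial_x\int_0^{v_i}s\eta'(s)\,ds$. If $j=i\ne k$, it equals
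$$
\partial_x\big(\eta'(v_i)v_iv_k\big)-\big(\eta''(v_i)v_i+\eta'(v_i)\big)v_k\,\partial_xv_i,
$$
and the last term is $O(\Theta|V_x|)$.

Next, $\eta'(v_i)\beta\partial_xv_i=\partial_x(\beta\eta(v_i))$ and $\eta'(v_i)\partial_xh_i=\partial_x(\eta'(v_i)h_i)+O(|V||V_x|^2)$. The remainder in (4.1) contributes $O(Q)$. This proves (4.2).

For (4.3), take $\phi_i=a_i\eta(v_i)-\eta'(v_i)\sum_jb_{ij}\partial_xv_j-J_i$ and $s_i=\sigma_i-\eta''(v_i)\partial_xv_i\sum_jb_{ij}\partial_xv_j$. ∎

In particular, uniformly in $\eta$,
$$
|\phi_i(0,t)|+\int_0^\infty|s_i|\,dx\le C\Gamma(t),\qquad\Gamma(t):=\|\rho V\|^2+\|V_x\|_{H^1}^2+\int_0^\infty Q\,dx. \tag{4.4}
$$

**Lemma 5.** *For $R\ge1$, with $C$ independent of $R$,*
$$
\int_0^T\Gamma\le CE^2,\qquad\int_0^T\!\!\int_R^\infty Q\le C(E+e^{-\theta R})E^2,\qquad\frac1R\int_0^T\!\!\int_R^{2R}|V|^2\le CE^2. \tag{4.5}
$$

*Proof.* Let $\mathcal I^2=\int_0^T\int_0^\infty\Theta^2$, which is finite. Since $\|V\|_{L^6}^6\le C\|V\|^4\|V_x\|^2$, the Cauchy–Schwarz inequality gives, for all $R\ge0$,
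$$
\int_0^T\!\!\int_R^\infty Q\le C(E^3+E\mathcal I+e^{-\theta R}E^2),\qquad\int_0^T\Gamma\le C(E^2+E\mathcal I).
$$
Use (4.3) with $\eta(v_i)=e_i:=v_i^2/2$. For $a_i>a_j$,
$$
\frac d{dt}\iint_{0<x<y}e_i(x)e_j(y)\,dx\,dy=\int_0^\infty(e_i\phi_j-\phi_ie_j)\,dx+O(E^2\Gamma),
$$
and
$$
e_i\phi_j-\phi_ie_j=-(a_i-a_j)e_ie_j+O\big(E\Theta^2+E\Theta|V_x|\big).
$$
The double integral is $O(E^4)$. Integrating in time and summing over pairs yields
$$
\mathcal I^2\le C(E^4+E^2\mathcal I+E\mathcal I^2).
$$
Hence $\mathcal I\le CE^2$, which proves the first two bounds.

For the third, multiply (4.3) by the continuous function that is $0$ on $[0,R]$, linear on $[R,2R]$ and $1$ afterwards. Integration gives $|R^{-1}\int_0^T\int_R^{2R}\phi_i|\le CE^2$. Finally, $a_i\phi_i\ge cv_i^2-C|V_x|^2$, because $a_i\ne0$ and $E$ is small. ∎

Fix a smooth nondecreasing $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Put $\chi_R(x)=\chi(|x|/R)$ and
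$$
\nu=R^{-1/2}+E .
$$
The next lemma gives a separate energy inequality for each family. Its error is small even though the viscosity couples the families.

**Lemma 6.** *Let $R\ge1$, $u=\chi_RV\mathbf 1_{x>0}$ and $u_i=l_i\cdot u$. For $t\le T$, with $C$ independent of $R$,*
$$
\|u_i(t)\|^2+2b_{ii}\int_0^t\|\partial_xu_i\|^2\le a_i\int_0^t\!\!\int_0^\infty(\chi_R^2)'v_i^2+C\big(E_0E+\nu^{1/2}E^2\big). \tag{4.6}
$$

*Proof.* We have $u_t+A_+u_x-B_+u_{xx}=F$, where on $x>0$
$$
F=\chi_R\mathbf n+\chi_R'A_+V-2\chi_R'B_+V_x-\chi_R''B_+V .
$$
By (4.1), $|\mathbf n|\le CE(|V_x|+|V_{xx}|)+C\rho^3D$. Together with (4.5), this gives
$$
\|F\|_T\le C\nu E,\qquad\sup_t\|u\|+\|u_x\|_T+\|u_{xx}\|_T\le CE .
$$
Pair the equation with $-S_+u_{xx}$. The convection term vanishes by symmetry, and $S_+B_+\xi\cdot\xi\ge c|B_+\xi|^2$. Therefore
$$
\sup_t\|u_x\|^2+\|B_+u_{xx}\|_T^2\le C(E_0^2+\nu E^2). \tag{4.7}
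$$
Put $H_i=l_i\cdot(B_+u_{xx}+F)$, so that $\partial_tu_i+a_i\partial_xu_i=H_i$. Then
$$
\frac d{dt}\langle u_i,\partial_xu_j\rangle=(a_j-a_i)\langle\partial_xu_i,\partial_xu_j\rangle+\langle H_i,\partial_xu_j\rangle-\langle\partial_xu_i,H_j\rangle .
$$
Integrating and using (4.7), we find for $i\ne j$
$$
\Big|\int_0^t\langle\partial_xu_i,\partial_xu_j\rangle\Big|\le CE\big(E_0+\nu^{1/2}E\big). \tag{4.8}
$$

Now integrate the identity
$$
\frac d{dt}\|u_i\|^2+2\sum_jb_{ij}\langle\partial_xu_i,\partial_xu_j\rangle=2\langle u_i,l_i\cdot F\rangle .
$$
The terms with $j\ne i$ are bounded by (4.8). The term $\chi_R'A_+V$ in $F$ gives the integral on the right of (4.6). The last two terms of $F$ contribute $O(R^{-1/2}E^2)$ by (4.5). Finally, by (4.2) and (4.5),
$$
\iint\chi_R^2v_in_i=\iint\big(\chi_R^2\sigma_i-(\chi_R^2)'J_i\big)=O(\nu E^2).\qquad∎
$$

Define the incoming flux at distance $R$ by
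$$
\mathcal J_R(v)=\sum_\pm\ \sum_{i:\ \pm a_i^\pm<0}\ \int_{\pm x>0}|(\chi_R^2)'|\,|l_i^\pm\cdot v|^2dx .
$$
For these indices $a_i^\pm(\chi_R^2)'\le0$ on $\pm x>0$. So Lemma 6 and its counterpart on $x<0$ give
$$
\int_0^T\mathcal J_R(V)\,dt\le C\big(E_0E+\nu^{1/2}E^2\big). \tag{4.9}
$$

## 5. The main a priori estimate

The spectral hypotheses enter only through the next lemma.

**Lemma 7.** *There are $C_0,R_0$ such that for all $R\ge R_0$ and $\epsilon>0$ there is $C_{R,\epsilon}$ with*
$$
\|\rho v\|^2\le C_0\mathcal J_R(v)+\epsilon\|v_x\|_{H^1}^2+C_{R,\epsilon}\|\rho(i\tau-PL)v\|^2
$$
*for all $\tau\in\mathbb R$ and all complex $v\in H^2$ with $\langle\psi,v\rangle=0$.*

*Proof.* Let $\mathcal K$ be the space of $v$ with $v_x\in H^1$, $\langle\psi,v\rangle=0$ and $Lv\in\mathbb C\bar W'$. Since $A_{11}$ and $b$ are invertible, $Lv=c\bar W'$ is a regular first-order system for $(v^I,v^{II},v^{II}_x)$. So $\mathcal K$ is finite-dimensional.

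If $v\in\mathcal K$, then $|v|\le C(1+|x|)^{1/2}$, and the equation shows that $(B_\pm v_x-A_\pm v)_x$ is integrable on $\pm x>0$. As $v_x\to0$ and $A_\pm$ is invertible, the limits $v(\pm\infty)$ exist. Thus, as $R\to\infty$,
$$
\mathcal J_R(v)\to\sum_\pm\sum_{\pm a_i^\pm<0}|l_i^\pm\cdot v(\pm\infty)|^2 .
$$
If this limit vanishes, $v$ is outgoing. Then (D2) and $\langle\psi,v\rangle=0$ force $v=0$. The limit is therefore a positive definite form on $\mathcal K$, and there are $C_0,R_0$ with
$$
\|\rho v\|^2\le\tfrac12C_0\mathcal J_R(v)\qquad(v\in\mathcal K,\ R\ge R_0). \tag{5.1}
$$

Suppose the lemma fails for some $R\geq R_0$ and $\epsilon$. Then there are $\tau_k$ and $v_k$ with $\langle\psi,v_k\rangle=0$ and
$$
\|\rho v_k\|=1,\qquad C_0\mathcal J_R(v_k)\le1,\qquad\epsilon\|\partial_xv_k\|_{H^1}^2\le1,\qquad\|\rho(i\tau_k-PL)v_k\|\to0 .
$$
Since $\|PLv_k\|\le C(\|\partial_xv_k\|_{H^1}+\|\rho v_k\|)$, the $\tau_k$ are bounded. Also $|v_k|\le C(1+|x|)^{1/2}$ uniformly in $k$. Along a subsequence, $\tau_k\to\tau$ and $v_k\to v$, weakly in $H^2_{\rm loc}$ and locally uniformly. The limit satisfies
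$$
\|\rho v\|=1,\qquad C_0\mathcal J_R(v)\le1,\qquad v_x\in H^1,\qquad\langle\psi,v\rangle=0,\qquad PLv=i\tau v .
$$
If $\tau=0$, then $v\in\mathcal K$, contradicting (5.1).

If $\tau\ne0$, then $v=PLv/(i\tau)\in L^2$, and $Lv=i\tau v+c\bar W'$ for some $c$. The function $\varphi=v+c\bar W'/(i\tau)\in H^2$ solves $L\varphi=i\tau\varphi$. By (D1), $\varphi=0$. So $v=P\varphi=0$, a contradiction. ∎

**Proposition 8.** *There are $\delta_0,\mu,C>0$ such that every solution with $\sup_{[0,T]}\|V\|_{H^2}\le\delta_0$ satisfies*
$$
E(t)\le C\Big(E_0+e^{-\mu(T-t)}\sup_{[0,T]}\|V\|\Big),\qquad0\le t\le T. \tag{5.2}
$$

*Proof.* In Steps 1–3 we assume $E(T)\le\delta_*$, for a small $\delta_*$ to be chosen. Write $E=E(t)$ and $\Lambda=\Lambda(t)$.

*Step 1: the local norm controls the energy.* By (3.4),
$$
E^2\le C\Big(E_0^2+\Lambda^2+\sup_{[0,t]}\|V\|^2+\int_0^t\|V_x\|^2\Big).
$$
By Lemma 6, the region $|x|>2R$ contributes at most $C_R\Lambda^2+C(E_0E+\nu^{1/2}E^2)$ to the last two terms. On $I_R=(-2R,2R)$ we have
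$$
\|V_x\|_{L^2(I_R)}^2\le C_R\|\rho V\|(\|\rho V\|+\|V_{xx}\|),\qquad\frac d{dt}\|V\|^2_{L^2(I_R)}\le C_R\|\rho V\|\|V_t\| .
$$
By (2.3), this region contributes at most $E_0^2+C_R\Lambda E$. Taking $R$ large and $\delta_*$ small gives
$$
E(t)\le C(E_0+\Lambda(t)). \tag{5.3}
$$

*Step 2: the local norm.* Let $t\ge1$ and $\zeta(s)=\max(0,\min(1,s,t-s))$. On the whole time axis,
$$
(\partial_s-PL)(\zeta V)=\zeta N(V)+\zeta'V .
$$
Local existence gives $\Lambda(1)\le CE_0$. So the integral of $\|\rho V\|^2$ over $[0,1]\cup[t-1,t]$ is at most $C\Delta$, where
$$
\Delta=E_0^2+\Lambda(t)^2-\Lambda(t-1)^2 .
$$
Take the Fourier transform in time and apply Lemma 7 at each frequency, with a new $R$. Plancherel's theorem, (4.9) and (2.3) give
$$
\Lambda^2\le C\big(E_0E+\nu^{1/2}E^2\big)+\epsilon E^2+C_{R,\epsilon}(E^4+\Delta).
$$
The first constant does not depend on $R$ or $\epsilon$. Insert (5.3). Choose $R$ large and $\epsilon$ small, and then $\delta_*$ small. For some $C_1>1$ we obtain
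$$
\Lambda(t)^2\le C_1\big(E_0^2+\Lambda(t)^2-\Lambda(t-1)^2\big),\qquad1\le t\le T. \tag{5.4}
$$

*Step 3: iteration.* At $t=T$, (5.4) gives $\Lambda(T)\le C(E_0+\sup_{[0,T]}\|V\|)$. This bound is trivial if $T<1$. Rearranged, (5.4) also says
$$
\Lambda(t-1)^2\le E_0^2+q\Lambda(t)^2,\qquad q=1-1/C_1\in(0,1).
$$
Hence $\Lambda(T-k)^2\le C_1E_0^2+q^k\Lambda(T)^2$ for integers $0\le k\le T$. Since $\Lambda$ is nondecreasing, (5.3) yields (5.2) with $e^{-2\mu}=q$.

*Step 4: continuity.* The function $E$ is continuous and $E(0)\le\delta_0$. Whenever $E(t)\le\delta_*$, Steps 1–3 on $[0,t]$ give $E(t)\le C\delta_0$. So the assumption $E(T)\le\delta_*$ holds automatically if $\delta_0$ is small enough. ∎

## 6. Convergence of solutions that stay small

**Proposition 9.** *After decreasing $\delta_0$, every global solution with $\sup_t\|V\|_{H^2}\le\delta_0$ satisfies $E(\infty)\le CE_0$ and $\|V(t)\|_{H^2}+|\beta(t)|\to0$.*

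*Proof.* The first claim follows by letting $T\to\infty$ in (5.2).

Since $\|V_x\|_{H^1}^2$ is integrable, it tends to zero along a sequence $s\to\infty$. Then (3.4) shows that $\|V_x(t)\|_{H^1}\to0$. Hence $\|V(t)\|_\infty\to0$ and $\beta(t)\to0$.

It remains to prove $\|V(t)\|\to0$. We treat $x>0$. For $\kappa>0$, use Lemma 4 with $\eta_\kappa''(s)=\chi(|s|/\kappa)$. Since $\eta_\kappa$ vanishes on $[-\kappa,\kappa]$, we have $\eta_\kappa(v_i(\cdot,t))\equiv0$ for large $t$. Integrate (4.3) from $t_0$ to such a time. By (4.4),
$$
\int_0^\infty\eta_\kappa(v_i(x,t_0))\,dx\le C\int_{t_0}^\infty\Gamma\,dt,
$$
with $C$ independent of $\kappa$. Letting $\kappa\to0$ gives
$$
\frac12\int_0^\infty v_i(x,t_0)^2dx\le C\int_{t_0}^\infty\Gamma\,dt .
$$
By (4.5), $\Gamma\in L^1(0,\infty)$, so the right side tends to zero as $t_0\to\infty$. ∎

## 7. The linear dichotomy

We first recall the standard properties of $L$ (compare [MZ1]). Integration by parts and (A2) give $\operatorname{Re}\langle\bar SLv,v\rangle\le C\|v\|^2$. The same holds for the adjoint, with $\bar S^{-1}$ in place of $\bar S$.

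For $\operatorname{Re}\lambda>0$ and real $\xi$, the matrices $\lambda+i\xi A_\pm+\xi^2B_\pm$ are invertible, as one sees by pairing with $S_\pm$. So the first-order form of $Lv=\lambda v$ has hyperbolic limits, and $\lambda-L:X\to L^2$ is Fredholm [Pa]. For large real $\lambda$ it is invertible by the two energy estimates.

By the Lumer–Phillips theorem, $L$ generates a $C^0$ semigroup. By the analytic Fredholm theorem, its spectrum in $\operatorname{Re}\lambda>0$ consists of isolated eigenvalues of finite multiplicity.

Suppose $Y_t=PLY+n$ and $PY=Y$. Then $Y_t-LY-n$ is a multiple of $\bar W'$, and $Pe^{tL}\bar W'=0$. Hence
$$
Y(t)=Pe^{tL}Y(0)+\int_0^tPe^{(t-s)L}n(s)\,ds. \tag{7.1}
$$

**Lemma 10.** *$L$ has finitely many eigenvalues with $\operatorname{Re}\lambda>0$, and they satisfy $\operatorname{Re}\lambda\ge\mu$. The range $\Sigma_u$ of $\Pi_u$ lies in $H^2$. In the $L^2$ operator norm,*
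$$
\|e^{tL}\Pi_{cs}\|\le Ce^{\mu t/4},\qquad\|e^{-tL}\Pi_u\|\le Ce^{-3\mu t/4}\qquad(t\ge0). \tag{7.2}
$$

*Proof.* Let $(\lambda-L)v=h\in X$ with $\operatorname{Re}\lambda>0$. Apply Lemma 2, with $V=0$ and $\gamma=\operatorname{Re}\lambda$, to the real and imaginary parts of $e^{\lambda t}v$. Divide by $T$ and let $T\to\infty$. This gives
$$
\|v\|_X\le C(\|v\|+\|h\|_{H^1}).
$$
The equation gives $|\lambda|\|v\|\le C\|v\|_X+\|h\|$. So $\|v\|_X\le C\|h\|_X$ for large $|\lambda|$. Such $\lambda$ are therefore not eigenvalues, and the resolvent is uniformly bounded on $X$ there. It commutes with a fixed isomorphism $\lambda_0-L:X\to L^2$, so it is also uniformly bounded on $L^2$.

Generalized eigenfunctions lie in $H^2$, as one sees by solving the first block of the equation for $v^I_x$.

Let $v\in H^2$ with $Pv=v$. On a fixed interval $[0,T]$, the solution $V^\epsilon$ with data $\epsilon v$ is $O(\epsilon)$ in $H^2$. By (7.1) and (2.3), $V^\epsilon/\epsilon\to Pe^{tL}v$ in $C([0,T];L^2)$. So (5.2) implies
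$$
\|Pe^{tL}v\|\le C\Big(\|v\|_{H^2}+e^{-\mu(T-t)}\sup_{s\le T}\|Pe^{sL}v\|\Big),
$$
and this extends to complex $v$.

Suppose $L\varphi=\lambda\varphi$ with $\varphi\neq0$ and $0<\operatorname{Re}\lambda<\mu$. Then $v=P\varphi\ne0$ and $Pe^{tL}v=e^{\lambda t}v$. Letting $T\to\infty$ shows that $e^{\lambda t}$ is bounded, which is false.

The unstable eigenvalues thus lie in a compact subset of $\operatorname{Re}\lambda\ge\mu$, and there are finitely many. The second bound in (7.2) follows. On the range of $\Pi_{cs}$, the resolvent is bounded on $\operatorname{Re}\lambda\ge\mu/8$. The Gearhart–Prüss theorem [Pr] gives the first bound. ∎

Since $\bar W'\notin\Sigma_u$, we may now choose $\psi$ orthogonal to $\Sigma_u$. From here on all constants, including $\mu$, refer to this choice. Then $P\Pi_u=\Pi_uP=\Pi_u$.

We regard $\Sigma_u$ as a real space of dimension $p$. We give it an inner product, with norm $|\cdot|$, such that $(Lz,z)\ge c|z|^2$.

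## 8. Construction of the manifold

Fix $\delta_2\le\delta_0$ small enough for the next two lemmas. Call a solution *trapped* if it is global and $\sup_t\|V\|_{H^2}\le\delta_2$.

**Lemma 11.** *If $\sup_{[0,T]}\|V\|_{H^2}\le\delta_2$, then $E(T)\le C(E_0+\sup_{[0,T]}|\Pi_uV|)$.*

*Proof.* Let $M=\sup_{[0,T]}\|V\|=\|V(t_1)\|$, and let $t_0=\max(0,t_1-k)$ with $k$ large. By (5.2),
$$
E(T)\le C(E_0+M),\qquad\|V(t_0)\|\le C(E_0+e^{-\mu k}M).
$$
Apply $\Pi_{cs}$ to (7.1) on $[t_0,t_1]$ and use (7.2) and (2.3):
$$
M\le C|\Pi_uV(t_1)|+Ce^{\mu k/4}\big(E_0+e^{-\mu k}M\big)+C_k\delta_2(E_0+M).
$$
Choose $k$ large and then $\delta_2$ small to absorb $M$. ∎

Put $\|Y\|_\mu^2=\int_0^\infty e^{-\mu t}\|Y\|_X^2\,dt$.

**Lemma 12.** *Let $V,\tilde V$ be trapped, and let $Y$ be a variation with $\|Y\|_\mu<\infty$. Then*
$$
\|Y\|_\mu\le C\|\Pi_{cs}Y(0)\|_{H^1},\qquad|\Pi_uY(0)|\le C(E_0+\tilde E_0)\|\Pi_{cs}Y(0)\|_{H^1}.
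$$

*Proof.* Let $\kappa=E_0+\tilde E_0\le2\delta_2$. By Proposition 9 and (2.4), $Y_t=PLY+n$ with $\|n\|\le C\kappa\|Y\|_X$. Since $e^{-\mu t/2}\|Y(t)\|\to0$ along a sequence, (7.2) gives
$$
\Pi_uY(t)=-\int_t^\infty e^{(t-s)L}\Pi_un(s)\,ds .
$$
In particular $|\Pi_uY(0)|\le C\kappa\|Y\|_\mu$. Use this formula for $\Pi_uY$ and (7.1) for $\Pi_{cs}Y$. Young's convolution inequality yields
$$
\Big(\int_0^\infty e^{-\mu t}\|Y\|^2dt\Big)^{1/2}\le C\|\Pi_{cs}Y(0)\|+C\kappa\|Y\|_\mu .
$$
Corollary 3 with $\gamma=\mu/2$ now gives $\|Y\|_\mu\le C\|\Pi_{cs}Y(0)\|_{H^1}+C\kappa\|Y\|_\mu$. Absorb the last term. ∎

### Proof of Theorem 1

Let $\epsilon_0\ll\delta_2$ and
$$
\mathcal B=\{w\in H^2:\ \Pi_uw=0,\ \langle\psi,w\rangle=0,\ \|w\|_{H^2}<\epsilon_0\}.
$$

*Step 1: for each $w\in\mathcal B$ there is a unique $\Phi(w)\in\Sigma_u$ such that the solution with data $w+\Phi(w)$ is trapped.*

For existence we use Ważewski's shooting argument. Take data $w+z_0$ with $|z_0|\le\epsilon_0$, and put $z=\Pi_uV$. Let $\tau(z_0)\in[0,\infty]$ be the first time at which $|z|=\epsilon_0$.

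By Lemma 11 and continuation, the solution exists up to time $\tau$ with $\|V\|_{H^2}\le C\epsilon_0$. By local existence, such a bound persists for one more unit of time. If $\tau=\infty$, the solution is trapped. This is always the case when $p=0$.

Suppose $\tau(z_0)<\infty$ for every $z_0$. Since $\dot z=Lz+\Pi_uN(V)$, at time $\tau$ we have
$$
\frac d{dt}|z|^2\ge c\epsilon_0^2-C\epsilon_0^3>0 .
$$
While two solutions remain small, Proposition 8, Corollary 3 and Gronwall's inequality give
$$
\|V(t)-\tilde V(t)\|_{H^1}\le Ce^{Ct}\|V(0)-\tilde V(0)\|_{H^1}.
$$
These two facts make $\tau$ continuous. Then $z_0\mapsto z(\tau(z_0))$ is a continuous retraction of a closed ball onto its boundary, which is impossible. This proves existence.

Lemma 12, applied to differences, gives uniqueness and
$$
|\Phi(w)-\Phi(\tilde w)|\le C(\|w\|_{H^2}+\|\tilde w\|_{H^2})\|w-\tilde w\|_{H^1},\qquad\Phi(0)=0. \tag{8.1}
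$$
Here we used $E_0\le C\|w\|_{H^2}$, which follows from Lemma 12 with $\tilde V=0$.

*Step 2: differentiability.* Fix $w\in\mathcal B$, with trapped solution $V$. Consider the variations that solve $Y_t=d\mathcal R(V)Y$ and have $\|Y\|_\mu<\infty$. By Lemma 12 and the Hahn–Banach theorem, there is a bounded linear map $\mathcal T_w:H^1\to\Sigma_u$ with
$$
\Pi_uY(0)=\mathcal T_w\Pi_{cs}Y(0)
$$
for all of them. We claim that for any $w_k\ne\tilde w_k$ in $\mathcal B$, both tending to $w$ in $H^2$,
$$
|\Phi(w_k)-\Phi(\tilde w_k)-\mathcal T_w(w_k-\tilde w_k)|=o(\|w_k-\tilde w_k\|_{H^1}). \tag{8.2}
$$

Let $V_k,\tilde V_k$ be the trapped solutions, and put $Y_k=(V_k-\tilde V_k)/\|w_k-\tilde w_k\|_{H^1}$. By Lemma 12, $\|Y_k\|_\mu$ and $\|Y_k(0)\|_{H^1}$ are bounded. Also
$$
\partial_tY_k=\int_0^1d\mathcal R\big(sV_k+(1-s)\tilde V_k\big)Y_k\,ds .
$$
From any subsequence we can therefore extract one along which $Y_k\rightharpoonup Y$ in $L^2(0,T;X)\cap H^1(0,T;L^2)$ for every $T$, and $Y_k(0)\rightharpoonup Y(0)$ in $H^1$. The limit has $\|Y\|_\mu<\infty$.

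By (8.1), Corollary 3 and Gronwall's inequality, $V_k$ and $\tilde V_k$ tend to $V$ in $C([0,T];H^1)\cap L^2(0,T;X)$. They are bounded in $H^2$, so their first $x$-derivatives converge uniformly. By (2.4), $\partial_tY_k-d\mathcal R(V)Y_k\to0$ in $L^1(0,T;L^2)$. Thus $Y_t=d\mathcal R(V)Y$.

The operator $\Pi_u-\mathcal T_w\Pi_{cs}$ has finite rank and annihilates $Y(0)$. Its values on $Y_k(0)$ therefore tend to zero. This proves (8.2).

*Step 3: conclusion.* Choose $\delta$ so that $d(W)\le\delta$ implies $\|V(W)\|_{H^2}\le\delta_2$. Choose $\varepsilon\ll\delta$ so that $\Pi_{cs}V(W)\in\mathcal B$ for all $W\in\mathcal U$. Define
$$
\Psi(W)=\Pi_uV(W)-\Phi(\Pi_{cs}V(W)),\qquad\mathcal M=\{W\in\mathcal U:\Psi(W)=0\}.
$$
The map $W\mapsto V(W)$ is translation invariant, continuous into $H^2$, and $C^1$ into $H^1$. With (8.2), this shows that $\Psi$ is strictly differentiable at every point of $\mathcal U$, and hence $C^1$.

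For small $z\in\Sigma_u$ we have $\Psi(W+z(\cdot-a(W)))=\Psi(W)+z$, because $\psi\perp\Sigma_u$. So $\Psi$ is a submersion, and $\mathcal M$ is a translation-invariant $C^1$ submanifold of codimension $p$.

If $W_0\in\mathcal M$, the solution is trapped. Proposition 9 and (2.3) give (a), with $d(W(t))\le C\varepsilon<\delta$.

If $W_0\in\mathcal U$ and $d(W(t))$ never reaches $\delta$, the solution is global and trapped. By Step 1, $W_0\in\mathcal M$. This proves (b).

For (c), let $h=\|W-\bar W\|_{H^2}$ be small, and write $a=a(W)$ and $V=V(W)$. Then $|a|+\|V\|_{H^2}\le Ch$, and in $L^2$
$$
W-\bar W=V-a\bar W'+O(h^2).
$$
We have $\Pi_u\bar W'=0$, and $|\Pi_uV|\le Ch^2$ by (8.1). Thus $\|\Pi_u(W-\bar W)\|_{H^2}\le Ch^2$. For small $h$ this gives $h\le2\|\Pi_{cs}(W-\bar W)\|_{H^2}$, and (c) follows. ∎

## 9. Scope and sharpness

**The hypotheses of [Z2] imply ours.** For the systems $U_t+F(U)_x=(B(U)U_x)_x$ considered there, take $W=U$, $A=dF$ and $S=A^0$. Conditions (A1)–(A3) and (D1) are immediate.

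To check (D2), write $Lv=(\bar Bv_x-\hat Av)_x$, where $\hat A\to A_\pm$ at $\pm\infty$. If $v$ is outgoing and $Lv=c\bar U'$, integration gives
$$
A_-v(-\infty)-A_+v(+\infty)=c(U_+-U_-).
$$
The Liu–Majda condition says that the outgoing eigenvectors and $U_+-U_-$ are linearly independent. So $c=0$ and $v(\pm\infty)=0$. Then $v$ is a decaying solution of the linearized profile equation $\bar Bv_x=\hat Av$. For a transversal Lax profile, every such solution is a multiple of $\bar U'$.

**A simple zero of the Evans function implies (D2).** We recall the standard construction [MZ1]. The Evans function $\mathcal D(\lambda)$ is the Wronskian of two families of solutions of $Lv=\lambda v$, analytic near $\lambda=0$. At $\lambda=0$ they span the spaces $\mathcal E_\pm$ of solutions of $Lv=0$ with an outgoing limit at $\pm\infty$. One member $\varphi_\pm(\lambda)$ of each family can be chosen to equal $\bar W'$ at $\lambda=0$ and to decay exponentially at $\pm\infty$, uniformly for small $\lambda$.

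Put $z_\pm=\partial_\lambda\varphi_\pm(0)$, so that $Lz_\pm=\bar W'$. Up to sign, $\mathcal D'(0)$ is the Wronskian of $z_+-z_-$, $\bar W'$ and the remaining solutions. So $\mathcal D'(0)\ne0$ implies
$$
\mathcal E_+\cap\mathcal E_-=\mathbb C\bar W',\qquad z_+-z_-\notin\mathcal E_++\mathcal E_- .
$$
If $v$ is outgoing and $Lv=c\bar W'$, then $v-cz_\pm\in\mathcal E_\pm$. Hence $c=0$ and $v\in\mathbb C\bar W'$.

Known verifications of the Evans condition therefore give $H^2$ stability. For example, by [HLZ], isentropic $\gamma$-law Navier–Stokes shocks with $\gamma\ge1$ and sufficiently large Mach number are asymptotically orbitally stable in $H^2$.

**Eulerian gas dynamics.** Take $W^I=\varrho$ (density) and $W^{II}=(u,\vartheta)$ (velocity and temperature), with pressure $\mathsf p$ and internal energy $e$. Assume positive viscosity and heat conductivity, $e_\vartheta>0$, and $\mathsf p_\varrho>0$ at the end states. Let
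$$
S=\operatorname{diag}(k,\ \varrho,\ \varrho e_\vartheta/\vartheta),
$$
where $k$ is any smooth positive function equal to $\mathsf p_\varrho/\varrho$ at $W_\pm$. Here $A_{11}=u$, and $\varrho u$ is constant along the profile. So (A1)–(A3) hold for every noncharacteristic shock.

**There is no uniform decay rate.** Let $p=0$. Take $V(0)=k^{-1/2}\varphi(x/k)$ with a fixed small nonzero $\varphi\in C_c^\infty(1,2)$, and let $k\to\infty$. The quantity $y=\|V_x\|_{H^1}^2+\|\rho V\|^2$ has $y(0)\to0$. By (2.3), (3.4) and Gronwall's inequality,
$$
\|V_t\|^2\le Cy(t)\le Ce^{Ct}y(0).
$$
So $\|V(T)\|\to\|\varphi\|$ as $k\to\infty$, for every fixed $T$.

**There need not be an asymptotic phase.** Since $\dot\alpha\in L^2$, we always have $\alpha(t)=o(\sqrt t)$. But $\alpha$ can be unbounded. Consider $u_t+uu_x=u_{xx}$ with $\bar u=-\tanh(x/2)$, and a perturbation $v_0\ge0$ that is small in $H^2$ and has $\int v_0=\infty$.

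For each $M>0$, truncate $v_0$ to a smaller, compactly supported perturbation of mass $M$. By the Cole–Hopf formula, the corresponding solution converges to $\bar u(x-M/2)$. The comparison principle gives $\liminf_{t\to\infty}\alpha(t)\ge M/2$. Hence $\alpha(t)\to+\infty$.
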